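\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\title[Oriented graphs on curve complexes]{Oriented graphs on curve complexes: rigidity without knowing the type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan and Yang proved that two positive Dehn quasi-homothetic functions of the same type on the curve complex of a closed surface are proportional if they induce the same oriented graph. We show that the type need not be known. On every surface of complexity at least three, a function of symmetric type is determined among all such functions, up to $L\mapsto cL^p$, by the part of its oriented graph outside any bounded set. We give the exact criterion for arbitrary types and answer a question of Tan and Yang. In complexity two the theorem fails, and on the five-punctured sphere a whole open set of hyperbolic metrics induces one oriented graph. On closed surfaces we also show that every embedding between the oriented graphs of two non-zero geodesic currents comes from a homeomorphism.
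\end{abstract}

\maketitle

\section{Introduction}

Inverse problems for the length spectrum ask how little one needs to know about closed geodesics in order to recognize a surface. Tan and Yang \cite{TY} found that on a closed hyperbolic surface it is enough to know which of any two disjoint simple closed geodesics is the longer. They liken this to recovering a piece of music from relative pitch. Their listener, however, is told in advance what kind of music is being played, and hears all of it. We ask what can be recovered by a listener who has neither advantage.

Let $S=S_{g,b}$ be the connected oriented surface of genus $g$ with $b$ punctures, and assume that its \emph{complexity} $\kappa(S)=3g-3+b$ is at least $2$. Let $C(S)$ be the $1$-skeleton of its curve complex, $V(S)$ the vertex set, and $i$ the geometric intersection number. A function $L:V(S)\to\R$ induces the \emph{oriented graph} $G_L$, which has an edge from $\alpha$ to $\beta$ when these curves are disjoint and $L(\alpha)<L(\beta)$. Write $T_\alpha$ for the Dehn twist along $\alpha$, and $E^c$ for the set of pairs $(\alpha,\beta)$ with $i(\alpha,\beta)>0$.

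\begin{definition}[\cite{TY}]\label{def:DQH}
Let $f:\mathbb N\to(0,\infty)$ and $A:E^c\to(0,\infty)$. A function $L:V(S)\to[0,\infty)$ is \emph{Dehn quasi-homothetic of type $(f,A)$} if
\begin{enumerate}
\item $f(n)\to\infty$;
\item for each $N$, the ratios $f(k)/f(j)$ with $j,k>N$ are dense in $(0,\infty)$;
\item $L(T_\alpha^n\beta)/f(n)\to A(\alpha,\beta)L(\alpha)$ as $n\to+\infty$, for each $(\alpha,\beta)\in E^c$.
\end{enumerate}
\end{definition}

Hyperbolic length has type $(n,i)$ and extremal length has type $(n^2,i^2)$. We call a type \emph{symmetric} if $A(\alpha,\beta)=A(\beta,\alpha)$, and \emph{invariant} if $A$ is invariant under the mapping class group $\Mod(S)$.

By the main theorem of \cite{TY}, two positive functions of the same type on a closed surface are proportional if their oriented graphs are equal. When the type is unknown, the most one can hope for is to recover $L$ up to $L\mapsto cL^p$. Our first result does this, and it allows any bounded part of the graph to be discarded. Say that $L_1$ and $L_2$ are \emph{concordant at infinity} if
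\[
\bigl(L_1(\alpha)-L_1(\beta)\bigr)\bigl(L_2(\alpha)-L_2(\beta)\bigr)\geqslant0
\]
for all disjoint $\alpha,\beta$ outside some bounded subset of $C(S)$.

\begin{theorem}\label{thm:main}
Let $\kappa(S)\geqslant3$. Let $L_1,L_2$ be Dehn quasi-homothetic functions of types $(f_1,A_1)$, $(f_2,A_2)$ whose zero sets are bounded in $C(S)$. Assume one of the following:
\begin{itemize}
\item[(a)] both types are symmetric;
\item[(b)] the types are equal;
\item[(c)] both types are invariant and $\kappa(S)\geqslant4$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $L_1$ and $L_2$ are concordant at infinity;
\item[(ii)] $G_{L_1}=G_{L_2}$;
\item[(iii)] $L_2=cL_1^p$ for some $c,p>0$.
\end{itemize}
When they hold, $p=\lim_{n\to\infty}\log f_2(n)/\log f_1(n)$.
\end{theorem}

In (a) and (c) no relation between the two types is assumed. The proportionality theorem of \cite{TY} is the implication (ii)$\Rightarrow$(iii) in case (b), for closed surfaces and positive functions. Some condition on the types is needed, as is observed in \cite{TY}: if $L$ is a hyperbolic length function, then $L+1$ is Dehn quasi-homothetic and has the same graph. Theorem \ref{thm:criterion} below gives the necessary and sufficient condition for arbitrary types. The other hypotheses cannot be omitted either.

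\begin{proposition}\label{prop:sharp}
In each of the following settings there are $L_1,L_2$ that satisfy \textup{(ii)} but not \textup{(iii)}:
\begin{enumerate}
\item $S$ is any surface with $\kappa(S)=2$, and $L_1,L_2$ are positive of type $(n,i)$;
\item $S$ is any surface with $\kappa(S)=3$, and $L_1,L_2$ are positive of invariant types;
\item $S$ is arbitrary, and $L_1,L_2$ are non-zero of type $(n,i)$, with no condition on their zero sets.
\end{enumerate}
\end{proposition}

At the end of their Section 2, Tan and Yang ask whether non-trivial functions of types $(f_1,A)$ and $(f_2,A)$ with $f_1/f_2\not\to1$ can have the same oriented graph. They can, but not when $A=i$.

\begin{corollary}\label{cor:question}
Let $\kappa(S)\geqslant3$ and let $A$ be symmetric. There exist positive functions of types $(f_1,A)$ and $(f_2,A)$ with $f_1/f_2\not\to1$ and with the same oriented graph if and only if $A$ is constant.
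\end{corollary}

For hyperbolic metrics we settle the question on every surface whose curve complex has an edge. Let $\widehat\cT(S)$ be the space of marked hyperbolic structures in which each puncture is a cusp or a geodesic boundary component of any length, and let $\cT(S)$ be the subspace in which all punctures are cusps. Let $L_X$ be the length function of $X$, and put $C_X(S)=G_{L_X}$. Boundary curves are not vertices of this graph.

\begin{theorem}\label{thm:hyp}
Let $X,Y\in\widehat\cT(S)$.
\begin{enumerate}
\item If $\kappa(S)\geqslant3$ and $L_X,L_Y$ are concordant at infinity, then $X=Y$.
\item If $S=S_{1,2}$ and $C_X(S)=C_Y(S)$, then $Y$ is $X$ or the image of $X$ under the hyperelliptic involution.
\item If $S=S_{0,5}$, then $X\mapsto C_X(S)$ is constant on a non-empty open subset of $\cT(S)$.
\end{enumerate}
\end{theorem}

So far the vertices of $G_L$ have been labelled by curves. The second main theorem of \cite{TY} says that, on a closed surface, the automorphisms of $G_L$ come from homeomorphisms if $L$ has finite sublevel sets. We weaken this hypothesis and replace automorphisms by embeddings.

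\begin{theorem}\label{thm:embed}
Let $S$ be closed and let $L:V(S)\to\R$. Suppose there is a curve $o$ such that $L$ takes infinitely many values on the curves of each essential one-holed torus or four-holed sphere that cannot be made disjoint from $o$. Let $\varphi:V(S)\to V(S)$ be an injection that sends the ends of each edge of $G_L$ to disjoint curves. Then $\varphi$ is induced by a homeomorphism of $S$.
\end{theorem}

\begin{corollary}\label{cor:currents}
Let $S$ be closed. Let each of $L_1,L_2$ be either $i(\mu,\cdot)$ for a non-zero geodesic current $\mu$, or the square root of an extremal length function. Then every injective homomorphism of oriented graphs $G_{L_1}\to G_{L_2}$ is an isomorphism, and is induced by a homeomorphism $h$ with $L_2\circ h=cL_1$ for some $c>0$.
\end{corollary}

The currents need not fill. They may be measured laminations, or even single curves.

\subsection*{Some remarks on history}
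McShane and Parlier \cite{MP} showed that the order of the lengths of all simple closed geodesics determines a hyperbolic surface with given boundary lengths. Parlier, Vo and Xu \cite{PVX} removed the condition on the boundary by using non-simple geodesics as well. Theorem \ref{thm:hyp}(1) removes it using only pairs of disjoint simple ones. The comparison of two sequences of twisted curves comes from these papers, and its use on squares in $C(S)$ from \cite{TY}. Our new step is to iterate this comparison, in the manner of Poincar\'e's translation number, which eliminates $f$.

The proof of Theorem \ref{thm:embed} takes from \cite{TY} the idea of building pants decompositions from curves with new values of $L$, and it relies on the finite rigid sets of Aramayona and Leininger \cite{AL}. For automorphisms of the graph of a measured lamination, the existence of the homeomorphism is announced without proof in \cite[Section 5]{TY}. Theorem \ref{thm:hyp}(3) uses McShane's description \cite{Mc} of the simple geodesics leaving a cusp.

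\subsection*{Outline of the paper}
Section \ref{sec:pre} collects the tools. Theorem \ref{thm:main} is proved in Subsections \ref{sub:squares} and \ref{sub:rigidity}, Proposition \ref{prop:sharp} and Corollary \ref{cor:question} in Subsection \ref{sub:sharp}, and Theorem \ref{thm:embed} in Subsection \ref{sub:embed}. Section \ref{sec:app} contains the proofs of Theorem \ref{thm:hyp} and Corollary \ref{cor:currents}.

\section{Preliminaries}\label{sec:pre}

Our general reference is \cite{FM}. Elements of $\Mod(S)$ preserve orientation and may permute the punctures.

\subsection{Curves and domains}
A \emph{curve} is an element of $V(S)$, that is, an isotopy class of essential non-peripheral simple closed curves. Two curves \emph{cross} if their intersection number is positive. They are \emph{disjoint} if they are distinct and do not cross.

A \emph{domain} is a connected essential subsurface $W$ with $\kappa(W)\geqslant1$, and $V(W)$ is its set of non-peripheral curves. A curve $\gamma$ \emph{cuts} $W$ if it crosses a curve of $V(W)$, or equivalently if it cannot be isotoped off $W$. If moreover $\kappa(W)=1$, then $\gamma$ crosses all curves of $V(W)$ with at most one exception. Taking a high power of a pseudo-Anosov map of $W$ gives the following fact.
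\begin{itemize}
\item[(F)] Given $\delta\in V(W)$ and finitely many curves that cut $W$, some mapping class supported in $W$ takes $\delta$ to a curve that crosses all of them.
\end{itemize}

A \emph{handle} is a one-holed torus without punctures. An \emph{end piece} is a handle or a disc with three punctures. If $\kappa(S)\geqslant3$, the complement of an end piece is a domain of complexity $\kappa(S)-2$.

A \emph{square} $(\alpha,\xi;\beta,\eta)$ consists of pairs $(\alpha,\xi),(\beta,\eta)\in E^c$ such that neither $\alpha$ nor $\xi$ crosses $\beta$ or $\eta$. Then $T_\alpha^j\xi$ and $T_\beta^k\eta$ are disjoint for all $j,k$, and they lie within distance $2$ of $\alpha$ in $C(S)$. There are no squares when $\kappa(S)=2$.

\subsection{Dehn twists}
If $M=\prod_jT_{\alpha_j}^{n_j}$ with the $\alpha_j$ pairwise disjoint, then \cite[Lemma 4.2]{Iv} gives, for all curves $\xi,\eta$,
\begin{equation}\label{eq:ivanov}
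\Bigl|\,i(M\xi,\eta)-\sum_j|n_j|\,i(\alpha_j,\xi)\,i(\alpha_j,\eta)\Bigr|\leqslant C,
\end{equation}
where $C$ does not depend on the integers $n_j$. In particular $T_\alpha^n\xi/n\to i(\alpha,\xi)\alpha$ in the space $\ML$ of measured laminations.

\begin{lemma}\label{lem:rays}
Let $(\alpha,\xi),(\beta,\eta)\in E^c$. Suppose that $i(T_\alpha^j\xi,T_\beta^k\eta)=0$ along a sequence with $j,k\to\infty$. Then either $\alpha=\beta$ and $j-k$ is bounded, or $(\alpha,\xi;\beta,\eta)$ is a square.
\end{lemma}

\begin{proof}
Continuity of $i$ on $\ML$ gives $i(\alpha,\beta)=0$. If $\alpha=\beta$, apply \eqref{eq:ivanov} to $T_\alpha^{j-k}$. Otherwise apply it to $M=T_\beta^{-k}T_\alpha^j$. This gives $i(\alpha,\eta)=i(\beta,\xi)=0$, and then $i(\xi,\eta)=i(M\xi,\eta)=0$.
\end{proof}

\subsection{The curve complex at infinity}
In this subsection $\kappa(S)\geqslant3$. Fix a curve $o$. Write $|\gamma|=d(o,\gamma)$ for the distance in $C(S)$, and put $|h|=|ho|$ for $h\in\Mod(S)$. A statement holds for \emph{far} curves or mapping classes if it holds whenever $|\cdot|$ exceeds some constant. Every orbit of curves is unbounded \cite{MM1}.

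Wright \cite[Theorem 1.1]{Wr} proved that the union of any two consecutive spheres about $o$ is connected. Hence $\{\gamma:|\gamma|\geqslant r\}$ spans a connected subgraph for every $r$. We transfer this to the group by an argument in the spirit of \cite{Pu}.

\begin{lemma}\label{lem:end}
Let $\Sigma$ be a finite generating set of $\Mod(S)$. Let $U$ be a function, with values in any set, defined on far mapping classes. If $U(hs)=U(h)$ for all $s\in\Sigma$ and all far $h$, then $U$ is constant on far mapping classes.
\end{lemma}

\begin{proof}
We have $\bigl||hk|-|h|\bigr|\leqslant|k|$. Writing a fixed $k$ as a word in $\Sigma^{\pm1}$, we see that $U(hk)=U(h)$ for far $h$, with a threshold depending on $k$.

Let $\gamma_1,\dots,\gamma_m$ represent the orbits of curves. The stabilizer $\Gamma_j$ of $\gamma_j$ is finitely generated, and $|k|\leqslant2|\gamma_j|$ for all $k\in\Gamma_j$. So for far $h$ the whole coset $h\Gamma_j$ lies beyond the thresholds of the generators of $\Gamma_j$, and $U$ is constant on it. Therefore $\bar U(h\gamma_j)=U(h)$ defines a function on far curves. Each edge of $C(S)$ is a translate of one of finitely many edges $\{\gamma_j,k\gamma_l\}$, so $\bar U$ takes equal values on adjacent far curves. By Wright's theorem it is constant on far curves.
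\end{proof}

\begin{lemma}\label{lem:far}
If $(\alpha,\xi)\in E^c$, then $|T_\alpha^n\xi|\geqslant(|\xi|-2)/3$ for all large $n$.
\end{lemma}

\begin{proof}
Since $T_\alpha$ fixes $\alpha$, we have $|T_\alpha^n\xi|\geqslant|\xi|-2|\alpha|$. It is thus enough to show that $|T_\alpha^n\xi|\geqslant|\alpha|-1$ for large $n$. We may assume that $o$ crosses $\alpha$. The bounded geodesic image theorem \cite[Theorem 3.1]{MM2} says that a geodesic all of whose vertices cross $\alpha$ has uniformly bounded projection to the annulus about $\alpha$. The distance between the projections of $o$ and $T_\alpha^n\xi$ tends to infinity. So for large $n$ a geodesic joining these curves passes within distance $1$ of $\alpha$.
\end{proof}

Let $\cO$ be the orbit of non-separating curves if $g\geqslant1$, and the orbit of curves enclosing two punctures if $g=0$. Two curves of $\cO$ form an \emph{elementary pair} if they fill an end piece and some mapping class interchanges them.

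\begin{lemma}\label{lem:gen}
There are $\alpha_0\in\cO$ and a finite generating set $\Sigma$ of $\Mod(S)$ such that, for each $s\in\Sigma$, either $s\alpha_0=\alpha_0$ or $(\alpha_0,s\alpha_0)$ is an elementary pair.
\end{lemma}

\begin{proof}
If $g\geqslant1$, the standard generators \cite[Section 4.4]{FM} are twists along curves meeting $\alpha_0$ at most once, and half twists which may be chosen to fix $\alpha_0$. Two curves that meet once form an elementary pair. If $g=0$, take the standard half twists $\sigma_1,\dots,\sigma_{b-1}$ and let $\alpha_0$ enclose the first two punctures. Only $\sigma_2$ moves $\alpha_0$. The curves $\alpha_0$ and $\sigma_2\alpha_0$ surround two arcs that meet only in a common endpoint, and a half turn of a neighbourhood of these arcs interchanges them.
\end{proof}

\subsection{Examples and a basic property}
Let $L:\ML\to[0,\infty)$ be continuous and homogeneous of degree one. By \eqref{eq:ivanov}, its restriction to $V(S)$ has type $(n,i)$. This covers $L_X$ for $X\in\widehat\cT(S)$, square roots of extremal lengths \cite{Ke}, and $i(\mu,\cdot)$ for a geodesic current $\mu$ on a closed surface \cite{Bo}.

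\begin{lemma}\label{lem:slow}
Let $L$ have type $(f,A)$, and let $(\alpha,\xi)\in E^c$ with $L(\alpha)>0$. Then $f(n+1)/f(n)\to1$ and $A(\alpha,T_\alpha\xi)=A(\alpha,\xi)$.
\end{lemma}

\begin{proof}
Condition (3) of Definition \ref{def:DQH}, applied to $\xi$ and to $T_\alpha\xi$, shows that $f(n+1)/f(n)$ tends to $\lambda=A(\alpha,T_\alpha\xi)/A(\alpha,\xi)$. Condition (1) gives $\lambda\geqslant1$. If $\lambda>1$, then no ratio $f(k)/f(j)$ with $j,k$ large lies in $(1,\sqrt\lambda)$, contrary to (2).
\end{proof}

\section{General theory}

\subsection{Squares and translation numbers}\label{sub:squares}
In this subsection and the next, $\kappa(S)\geqslant3$. The functions $L_1,L_2$ have arbitrary types $(f_1,A_1),(f_2,A_2)$, have bounded zero sets, and are concordant at infinity. Put $\phi_m=\log f_m$, and choose a limit point
\[
(q_1,q_2)\quad\text{of the sequence}\quad\frac{(\phi_1(n),\phi_2(n))}{\phi_1(n)+\phi_2(n)}.
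\]
Thus $q_1,q_2\geqslant0$ and $q_1+q_2=1$. Let $V^+$ be the set of curves on which both functions are positive. Define
\[
u=q_1\log L_2-q_2\log L_1\ \text{ on }V^+,\qquad a=q_1\log A_2-q_2\log A_1\ \text{ on }E^c .
\]

\begin{proposition}\label{prop:square}
Every square $(\alpha,\xi;\beta,\eta)$ of far curves satisfies
\[
u(\alpha)+a(\alpha,\xi)=u(\beta)+a(\beta,\eta).
\]
\end{proposition}

\begin{proof}
For $m=1,2$ put
\[
t_m=\log\frac{A_m(\alpha,\xi)L_m(\alpha)}{A_m(\beta,\eta)L_m(\beta)}.
\]
We must show that $q_1t_2=q_2t_1$. This is clear if $t_1=t_2=0$. Otherwise, after exchanging the two functions or the two pairs if necessary, we may assume that $t_1>0$.

Let $x_m(j)=\log L_m(T_\alpha^j\xi)$ and $y_m(k)=\log L_m(T_\beta^k\eta)$. The sequences $x_m-\phi_m$ and $y_m-\phi_m$ converge, and the first limit minus the second is $t_m$. Put $x=x_1+x_2$ and $y=y_1+y_2$. The curves $T_\alpha^j\xi$ and $T_\beta^k\eta$ are far and disjoint, so concordance gives
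\begin{equation}\label{eq:conc}
\begin{aligned}
x(j)\leqslant y(k)&\ \Longrightarrow\ x_m(j)\leqslant y_m(k)\quad(m=1,2),\\
x(j)\geqslant y(k)&\ \Longrightarrow\ x_m(j)\geqslant y_m(k)\quad(m=1,2).
\end{aligned}
\end{equation}

Let $\sigma(j)$ be the least $k\geqslant1$ with $y(k)\geqslant x(j)$. Then $\sigma(j)\to\infty$, and for large $j$ we have
\[
y_m(\sigma(j)-1)\leqslant x_m(j)\leqslant y_m(\sigma(j)).
\]
Lemma \ref{lem:slow} gives $y_m(k)-y_m(k-1)\to0$. Hence
\begin{equation}\label{eq:translate}
\phi_m(\sigma(j))-\phi_m(j)\longrightarrow t_m\qquad(m=1,2).
\end{equation}

Choose $C$ so that $\phi_1(j)\geqslant C$ implies $\phi_1(\sigma(j))\geqslant\phi_1(j)+t_1/2$. Choose $j_0$ with $\phi_1(j_0)\geqslant C$, and let $j_{r+1}=\sigma(j_r)$. Then $j_r\to\infty$. Summing \eqref{eq:translate} along this sequence gives $x_m(j_r)=rt_m+o(r)$.

For each large $k$ there is $r=r(k)$ with $x(j_r)\leqslant y(k)\leqslant x(j_{r+1})$, and $r(k)\to\infty$. By \eqref{eq:conc}, $x_m(j_r)\leqslant y_m(k)\leqslant x_m(j_{r+1})$ for both $m$. Therefore $\phi_m(k)/r(k)\to t_m$. It follows that $\phi_2(k)/\phi_1(k)\to t_2/t_1$, and so $q_1t_2=q_2t_1$.
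\end{proof}

\subsection{Rigidity}\label{sub:rigidity}
We first compare $L_1$ and $L_2$ on the orbit $\cO$.

\begin{lemma}\label{lem:orbit}
Suppose that $a(\alpha,\xi)=a(\xi,\alpha)$ for all elementary pairs of far curves. Then $q_1,q_2>0$, and $L_1,L_2$ have the same zeros. Moreover, after adding suitable constants to $u$ and to $a$:
\begin{enumerate}
\item $u(\xi)=0$ for far $\xi\in\cO$;
\item $u(T_\alpha^n\xi)\to u(\alpha)+a(\alpha,\xi)$ for all $(\alpha,\xi)\in E^c$ with $\alpha\in V^+$;
\item for far $\xi\in\cO$, we have $u(\alpha)=-a(\alpha,\xi)$ for every $\alpha\in V^+$ that crosses $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\alpha,\xi)$ be an elementary pair of far curves. Choose crossing curves $\beta,\eta$ outside the end piece that it fills. Proposition \ref{prop:square}, applied to $(\alpha,\xi;\beta,\eta)$ and to $(\xi,\alpha;\beta,\eta)$, gives $u(\alpha)=u(\xi)$. By Lemmas \ref{lem:gen} and \ref{lem:end}, applied to $U(h)=u(h\alpha_0)$, the function $u$ has a constant value $u_0$ on far curves of $\cO$. By Lemma \ref{lem:far}, for far $\xi\in\cO$ and any $\alpha$ crossing $\xi$,
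\begin{equation}\label{eq:tail}
u(T_\alpha^n\xi)=u_0\quad\text{for all large }n.
\end{equation}
If we take $\alpha\in V^+$, then both $L_m(T_\alpha^n\xi)$ tend to infinity. So neither $q_m$ is zero.

Put $\phi=q_1\phi_2-q_2\phi_1$. For all $(\alpha,\xi)\in E^c$ with $\alpha\in V^+$ we have
\[
u(T_\alpha^n\xi)=\phi(n)+u(\alpha)+a(\alpha,\xi)+o(1).
\]
Comparison with \eqref{eq:tail} shows that $\phi$ has a finite limit $\phi_\infty$. Statements (1)--(3) now hold for $u-u_0$ and $a+\phi_\infty$.

Finally, let $\alpha$ be any curve and choose a far $\xi\in\cO$ crossing it. Then \eqref{eq:tail} reads
\[
\Bigl(\frac{L_2(T_\alpha^n\xi)}{f_2(n)}\Bigr)^{q_1}=e^{u_0-\phi(n)}\Bigl(\frac{L_1(T_\alpha^n\xi)}{f_1(n)}\Bigr)^{q_2}.
\]
In the limit we see that $L_1(\alpha)=0$ if and only if $L_2(\alpha)=0$.
\end{proof}

Here is the criterion for arbitrary types, under the standing assumptions of Subsection \ref{sub:squares}.

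\begin{theorem}\label{thm:criterion}
We have $L_2=cL_1^p$ for some $c,p>0$ if and only if $A_2^{q_1}/A_1^{q_2}$ is symmetric on crossing pairs of curves in $V^+$.
\end{theorem}

\begin{proof}
Suppose that $L_2=cL_1^p$. Evaluating on $T_\alpha^n\xi$ gives
\begin{equation}\label{eq:types}
\lim_{n\to\infty}\frac{f_2(n)}{f_1(n)^p}=\frac{A_1(\alpha,\xi)^p}{A_2(\alpha,\xi)}\qquad\bigl((\alpha,\xi)\in E^c,\ \alpha\in V^+\bigr).
\end{equation}
Hence $p=\lim\phi_2/\phi_1=q_2/q_1$, and $a$ is constant on these pairs.

Conversely, suppose that $a$ is symmetric on $V^+$, and normalize $u$ and $a$ as in Lemma \ref{lem:orbit}. Let $\alpha\in V^+$. Choose a far $\xi\in\cO$ crossing $\alpha$, and put $\alpha_n=T_\xi^n\alpha$. For large $n$ we have $\alpha_n\in V^+$. Lemma \ref{lem:orbit}(3), symmetry and Lemma \ref{lem:slow} give
\[
u(\alpha_n)=-a(\alpha_n,\xi)=-a(\xi,\alpha_n)=-a(\xi,\alpha)=-a(\alpha,\xi)=u(\alpha).
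\]
On the other hand, parts (1) and (2) of Lemma \ref{lem:orbit} give
\[
u(\alpha_n)\longrightarrow u(\xi)+a(\xi,\alpha)=-u(\alpha).
\]
So $u(\alpha)=0$. Thus $L_2=cL_1^{q_2/q_1}$ on $V^+$, and both functions vanish elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear, and \eqref{eq:types} gives the formula for $p$. Assume (i). In case (a) the function $a$ is symmetric. In case (b) we have $q_1=q_2$ and $a=0$. In both cases Theorem \ref{thm:criterion} gives (iii).

In case (c) the function $a$ is invariant, hence symmetric on elementary pairs. Normalize as in Lemma \ref{lem:orbit}; again we must show that $u=0$. If $\alpha$ and $h\alpha$ lie in $V^+$, choose $\xi\in\cO$ crossing $\alpha$ such that $\xi$ and $h\xi$ are both far. Part (3) of that lemma gives $u(h\alpha)=u(\alpha)$. So $u$ extends to an invariant function on $V(S)$, which vanishes on $\cO$.

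Suppose that $\xi\in V(W)$ and $\eta\in V(W')$ for disjoint domains $W,W'$. Complete these curves to a square $(\alpha,\xi;\beta,\eta)$, and move the square far by a mapping class. Lemma \ref{lem:orbit}(2) and Proposition \ref{prop:square} give
\begin{equation}\label{eq:domains}
u(\xi)=\lim u(T_\alpha^n\xi)=\lim u(T_\beta^n\eta)=u(\eta).
\end{equation}
It follows that $u$ vanishes on the curves of every end piece. Indeed, these curves lie in $\cO$ unless $g\geqslant1$ and the end piece is a punctured disc, and then its complement contains a handle.

By \eqref{eq:domains}, it remains to see that every curve $\xi$ is non-peripheral in the complement of some end piece. If $\xi$ is non-separating, then $S\setminus\xi$ contains an end piece, since $g\geqslant2$ or $b\geqslant4$. If $\xi$ is separating, the complexities of its two sides add up to $\kappa(S)-1\geqslant3$. One side therefore has complexity at least $2$, and it properly contains an end piece.
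\end{proof}

\subsection{Counterexamples}\label{sub:sharp}
Suppose that $A:E^c\to(0,\infty)$ satisfies $A(\alpha,T_\alpha\xi)=A(\alpha,\xi)$. The following procedure builds a positive function $L$ of type $(n,A)$.

List all curves and all pairs in $E^c$ in one sequence, which begins with two curves and in which $(\alpha,\xi)$ always comes after $\alpha$. At each stage $L$ is defined on a set $D$ that consists of finitely many curves and finitely many \emph{tails} $\{T_\beta^k\eta:k\geqslant N\}$.
\begin{itemize}
\item At a curve that is not yet in $D$, give it any positive value.
\item At a pair $(\alpha,\xi)$, do nothing if some $(\alpha,T_\alpha^k\xi)$ with $k\in\mathbb Z$ came earlier. Otherwise only finitely many $T_\alpha^n\xi$ with $n\geqslant1$ lie in $D$, by Lemma \ref{lem:rays}. Choose any sufficiently large $N$ and put $L(T_\alpha^n\xi)=nA(\alpha,\xi)L(\alpha)$ for $n\geqslant N$.
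\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Suppose that positive functions of types $(f_1,A)$ and $(f_2,A)$ have the same graph. By Theorem \ref{thm:main} and \eqref{eq:types}, $f_2/f_1^p\to A(\alpha,\xi)^{p-1}$ for all $(\alpha,\xi)\in E^c$. If $A$ is not constant, then $p=1$ and $f_2/f_1\to1$.

If $A$ is constant, build $L$ of type $(n,A)$ as above. Then $L^2$ has type $(An^2,A)$ and the same graph. We may even give $L$ finite sublevel sets, by making all values assigned at stage $t$ larger than $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
All our examples have $f_1(n)=f_2(n)=n$, so (iii) would mean that $L_1$ and $L_2$ are proportional. For (1) and (2) we run the procedure for two functions at once, on the same sets $D$.

In (1), let $A_1=A_2=i$, and prescribe different values of $L_2/L_1$ at the first two curves.

In (2), let $\tau=2$ on the curves that cut $S$ into two domains, and let $\tau=1$ on all other curves. Both kinds occur. Put
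\[
A_1(\alpha,\xi)=\tau(\xi),\qquad A_2(\alpha,\xi)=\tau(\xi)^2/\tau(\alpha),
\]
and prescribe $L_2=\tau L_1$ at each single curve that is added. The same relation then holds on the tails. A curve $\xi$ with $\tau(\xi)=2$ belongs to no square $(\alpha,\xi;\beta,\eta)$. For otherwise $\beta,\eta$ would fill one side of $\xi$, and $\alpha$ could not cross $\xi$.

We claim that the choices can be made so that $L_1,L_2$ induce the same oriented graph on $D$ at every stage. The values assigned so far have a positive lower bound. At a single curve we choose both new values below it, in the prescribed ratio.

Consider a new tail. Its curves cross each other, so only their edges to $D$ matter. Suppose that for infinitely many $n$ the proposed values compare $T_\alpha^n\xi$ differently with some disjoint curve $\gamma_n\in D$. The proposed values tend to infinity, so no curve occurs infinitely often as $\gamma_n$. Along a subsequence, therefore, $\gamma_n=T_\beta^k\eta$ lies in one old tail and $k\to\infty$. Put $r_m=L_m(T_\alpha^n\xi)/L_m(\gamma_n)$.

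In (1) there are no squares, so $\alpha=\beta$ by Lemma \ref{lem:rays}. Then $r_1=r_2$, a contradiction. In (2) we have $r_2=\theta r_1$ with $\theta=\tau(\xi)/\tau(\eta)$, so $\theta\ne1$ and $(\alpha,\xi;\beta,\eta)$ is not a square. Lemma \ref{lem:rays} gives $\alpha=\beta$ and $n/k\to1$. Then $r_1\to\theta$ and $r_2\to\theta^2$. These limits lie on the same side of $1$, again a contradiction. So every large $N$ works, and the claim follows.

For (3), take two crossing curves and small neighbourhoods of them in the projectivization of $\ML$, so that every lamination in the first has positive intersection with every lamination in the second. Let $\psi_1,\psi_2\geqslant0$ be non-zero continuous functions supported in these neighbourhoods, and fix $X\in\cT(S)$. The functions $(\psi_1+t\psi_2)L_X$ with $t>0$ have type $(n,i)$ and are pairwise non-proportional. No edge of $C(S)$ joins the two supports, so they all have the same graph.
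\end{proof}

\subsection{Embeddings of oriented graphs}\label{sub:embed}
Let $S,L,o,\varphi$ be as in Theorem \ref{thm:embed}, and put $\kappa=3g-3$. Thus $\varphi$ preserves the disjointness of any two curves on which $L$ differs. Let $\Omega$ be the set of curves that cross $o$.

\begin{lemma}\label{lem:pants}
Every domain $W$ cut by $o$ has a pants decomposition $Q\subset V(W)$ on which $L$ is injective and avoids a given finite set of values. We may also require $\varphi(Q)$ to avoid a given finite set of curves.
\end{lemma}

\begin{proof}
Some domain of complexity one in $W$ is cut by $o$. It contains a curve $\gamma\in\Omega$ with an allowed value of $L$. The components of $W\setminus\gamma$ that are domains are cut by $o$. Apply induction on the complexity to each in turn, adding the values already used to the forbidden set. The last assertion follows from the first because $\varphi$ is injective.
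\end{proof}

\begin{lemma}\label{lem:count}
Let $W$ be a domain. Suppose that $\kappa-2$ pairwise disjoint curves lie outside $W$ and that none is a boundary curve of $W$. Then $W$ is a handle, and these curves form a pants decomposition of its complement.
\end{lemma}

\begin{proof}
There are at most $\kappa$ pairwise disjoint curves on $S$. Hence $\kappa(W)=1$ and $\partial W$ represents just one curve. Since $S$ is closed, $W$ is a handle, and its complement has complexity $\kappa-2$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $\alpha,\beta\in\Omega$ are disjoint, then so are $\varphi\alpha$ and $\varphi\beta$.
\end{lemma}

\begin{proof}
\textbf{First case:} at least two components of $S\setminus(\alpha\cup\beta)$ are domains.

All these domains are cut by $o$. Suppose that $\varphi\alpha,\varphi\beta$ cross, and let $W$ be the domain they fill. By Lemma \ref{lem:pants}, there are pants decompositions $Q,Q'$ of $S\setminus(\alpha\cup\beta)$ with no common curve such that $L$ is injective on $Q\cup Q'$ and avoids $L(\alpha),L(\beta)$, and such that $\varphi(Q\cup Q')$ avoids $\partial W$. By Lemma \ref{lem:count}, $W$ is a handle and $\varphi(Q),\varphi(Q')$ are pants decompositions of the connected surface $S\setminus W$. Having no common curve, they fill it, so their union is connected. But curves of $Q\cup Q'$ in different components of $S\setminus(\alpha\cup\beta)$ have disjoint images. This is a contradiction.

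\textbf{Second case:} only one component is a domain.

Then either one of the two curves, say $\beta$, bounds a handle containing the other, or $S\setminus(\alpha\cup\beta)$ is connected. In both situations there is a handle $H$ with $\alpha\in V(H)$ and $\partial H\in\Omega$ that is not cut by $\beta$. In the second situation we use (F) in $S\setminus(\alpha\cup\beta)$ to make $\partial H$ cross $o$.

Choose three further curves $\alpha_1,\alpha_2,\alpha_3\in V(H)$ with $L(\alpha_j)\ne L(\beta)$, and let $B=\varphi\{\alpha,\alpha_1,\alpha_2,\alpha_3\}$. Lemma \ref{lem:pants}, applied to $S\setminus H$, provides $\kappa-2$ pairwise disjoint curves that are disjoint from all curves of $B$ and avoid any given finite set. So the curves of $B$ are not pairwise disjoint, and some connected component of their union fills a domain $W$. By Lemma \ref{lem:count}, $W$ is a handle, and a curve of $B$ outside this component can only be $\partial W$. Hence at least two of the $\varphi\alpha_j$ lie in $V(W)$. They fill $W$ and are disjoint from $\varphi\beta$. Since $\varphi\alpha\in V(W)\cup\{\partial W\}$, it does not cross $\varphi\beta$.
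\end{proof}

Call a finite set $F$ of curves \emph{rigid} if every injection $F\to V(S)$ that preserves disjointness is induced by a homeomorphism. By \cite[Theorem 1.1]{AL}, every finite set of curves lies in a finite rigid set.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
\textbf{Step 1: far curves.} Choose a finite set $F_0$ that meets every orbit of curves, such that a homeomorphism fixing each curve of $F_0$ acts trivially on $V(S)$. This is possible because a finite filling set has finite stabilizer. Let $\Sigma$ be a finite generating set of $\Mod(S)$, and let $F\supset F_0\cup\Sigma F_0$ be a finite rigid set.

For far $h$ we have $hF\subset\Omega$. By Lemma \ref{lem:disjoint}, $\varphi$ agrees on $hF$ with a unique permutation $U(h)$ of $V(S)$ induced by a homeomorphism. For $s\in\Sigma$, the permutations $U(h)$ and $U(hs)$ agree on $hsF_0$, so they are equal. By Lemma \ref{lem:end}, $U$ is constant on far mapping classes. After composing $\varphi$ with a homeomorphism, we may assume that it fixes all far curves. We show that it is then the identity.

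\textbf{Step 2: non-separating curves $\alpha\in\Omega$.} There is $R$ such that $\varphi$ fixes all curves at distance at least $R$ from $\alpha$. Choose a translate $F_1$ of $F_0$ consisting of such curves, and a finite rigid set $F'\supset F_1\cup\{\alpha\}$. By (F), some curve $\delta$ disjoint from $\alpha$ crosses $o$ and all curves of $F'\setminus\{\alpha\}$. By \eqref{eq:ivanov}, $T_\delta^nF'\subset\Omega$ for large $n$, so $\varphi$ agrees with a homeomorphism on $T_\delta^nF'$. Since $T_\delta$ preserves distance from $\alpha$, this homeomorphism fixes each curve of $T_\delta^nF_1$. It therefore acts trivially, and $\varphi\alpha=\alpha$.

\textbf{Step 3: the remaining curves.} Let $\alpha\ne o$, and let $W$ be a component of $S\setminus\alpha$ that is cut by $o$. We claim that $\varphi\alpha$ does not cut $W$. Otherwise, since $W$ has positive genus, (F) gives a handle in $W$ that is cut by both $o$ and $\varphi\alpha$. This handle contains a curve $\delta$ that crosses both and has $L(\delta)\ne L(\alpha)$. Then $\varphi\alpha$ is disjoint from $\varphi\delta$, which equals $\delta$ by Step 2. This contradiction proves the claim.

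If $\alpha$ is non-separating or crosses $o$, the claim applies to every component of $S\setminus\alpha$, so $\varphi\alpha=\alpha$. Otherwise $\alpha$ bounds a domain $W'$ that does not contain $o$, and $\varphi\alpha\in V(W')\cup\{\alpha\}$. By induction on the genus of $W'$, all curves of $V(W')$ are fixed. Injectivity gives $\varphi\alpha=\alpha$. Finally, injectivity gives $\varphi o=o$.
\end{proof}

\section{Applications to length functions}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:hyp}(1) and (2)}
We first recover the scale and the boundary lengths from the interior lengths. Compare the appendix of \cite{MP}, where interior lengths are also studied through trace identities on four-holed spheres.

\begin{lemma}\label{lem:proj}
Let $X,Y\in\widehat\cT(S)$ satisfy $L_Y=cL_X$. Then $Y=X$, or $S=S_{1,2}$ and $Y$ is the image of $X$ under the hyperelliptic involution.
\end{lemma}

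\begin{proof}
For a curve or hole $\gamma$ of length $\ell\geqslant0$, put $t(\gamma)=2\cosh(\ell/2)$. Consider a four-holed sphere obtained by cutting $S$ along curves, with holes $\delta_1,\dots,\delta_4$. If $\alpha,\beta$ are curves in it that meet twice, and $\gamma,\gamma'$ are the two curves in it that meet each of them twice, then
\begin{equation}\label{eq:trace}
t(\gamma)+t(\gamma')=t(\alpha)t(\beta)-\bigl(t(\delta_1)t(\delta_2)+t(\delta_3)t(\delta_4)\bigr),
\end{equation}
where $\gamma$ separates $\delta_1,\delta_2$ from $\delta_3,\delta_4$; see \cite{Go}.

Let $(\beta_n)_{n\in\mathbb Z}$ be the consecutive Farey neighbours of $\alpha$, and let $x_n=t(\beta_n)$ on $X$. By \eqref{eq:trace}, $x_{n+1}+x_{n-1}=t(\alpha)x_n-e_n$, where $e_n>0$ has period two. With $\ell=L_X(\alpha)$, we get
\[
x_n=Pe^{n\ell/2}+P'e^{-n\ell/2}+d_n,\qquad d_0=\frac{t(\alpha)e_0+2e_1}{t(\alpha)^2-4}>0,
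\]
where $d_n$ has period two. Here $P>0$ because $x_n\to\infty$ as $n\to+\infty$. Hence
\[
L_X(\beta_{2n})=2n\ell+2\log P+\bigl(2d_0/P+o(1)\bigr)e^{-n\ell}.
\]
There is a similar expansion on $Y$, with $c\ell$ in place of $\ell$. Since $L_Y=cL_X$, the last terms of the two expansions decay at the same rate. So $c=1$. By \eqref{eq:trace}, all the sums $t(\delta_1)t(\delta_2)+t(\delta_3)t(\delta_4)$ now agree on $X$ and $Y$.

Suppose that $S\ne S_{1,2}$, and let $\delta_1$ be a puncture. Cut out a five-holed sphere with holes $\delta_1,\dots,\delta_5$. For each curve $\delta$ in it that encloses $\delta_4$ and $\delta_5$, the sum $t(\delta_1)t(\delta)+t(\delta_2)t(\delta_3)$ agrees on $X$ and $Y$. Taking two such curves of different lengths, we see that $t(\delta_1)$ agrees.

If $S=S_{1,2}$, let $\delta_1,\delta_2$ be the punctures and cut along a non-separating curve $\delta$. The sums $t(\delta_1)t(\delta_2)+t(\delta)^2$ and $(t(\delta_1)+t(\delta_2))t(\delta)$ determine the unordered pair of boundary lengths. The hyperelliptic involution fixes all curves and exchanges the punctures, so we may assume that the ordered pairs agree.

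Finally, the boundary lengths and the lengths of all curves determine the Fenchel--Nielsen coordinates; see \cite[Chapter 10]{FM}.
\end{proof}

Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:proj}.

For part (2), let $\alpha,\beta$ be disjoint curves on $S_{1,2}$. One of them, say $\beta$, is non-separating. Choose a handle $H$ containing $\beta$ with boundary $\xi\ne\alpha$, and choose $\eta\in V(H)$ meeting $\beta$ once. The curves $\alpha,\xi$ lie in the four-holed sphere $S\setminus\beta$, so $i(\alpha,\xi)=2r>0$. The $r$ arcs of $\alpha\cap H$ miss $\beta$, so $i(\alpha,\eta)=r$.

For positive integers $j,k$ put $M=T_\alpha^jT_\beta^k$. By \eqref{eq:ivanov}, $M^n\xi/n\to2jr\alpha$ and $M^n\eta/n\to jr\alpha+k\beta$ in $\ML$. Therefore
\[
\frac{L_X(M^n\xi)-L_X(M^n\eta)}{n}\longrightarrow jrL_X(\alpha)-kL_X(\beta),
\]
and likewise on $Y$. If $L_X(\alpha)/L_X(\beta)\ne L_Y(\alpha)/L_Y(\beta)$, choose $k/(jr)$ strictly between these numbers. Then $X$ and $Y$ orient the edge $\{M^n\xi,M^n\eta\}$ oppositely for large $n$, a contradiction. Since $C(S)$ is connected, $L_Y/L_X$ is constant, and Lemma \ref{lem:proj} applies. \qed

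\subsection{Proof of Theorem \ref{thm:hyp}(3)}
The geodesics leaving a cusp $z$ are parametrized by the horocycle $\R/\mathbb Z$ of length one. Call two of them \emph{opposite} if their parameters differ by $1/2$. Call $X\in\cT(S_{0,5})$ \emph{good} if, at every cusp, at least one of any two opposite geodesics crosses itself transversally. Transverse self-intersections are stable and $\R/\mathbb Z$ is compact, so the good surfaces form an open set. We show that $C_X(S)$ is locally constant on this set, and that the set is not empty.

\textbf{Step 1: a pair of pants with a cusp.} Let $z$ lie in a pair of pants whose other holes have lengths $\ell_1,\ell_2\geqslant0$. Its \emph{seams} are the three simple orthogeodesics joining different holes. Put
\[
r=\frac1{2\cosh(\ell_1/2)+2\cosh(\ell_2/2)},\qquad m=r\cosh\frac{\ell_1}2,\qquad w_j=r\sinh\frac{\ell_j}2 .
\]
Place $z$ at $\infty$ in the upper half-plane, with translation by $1$ as its holonomy. The seams lift to the vertical lines over $0$ and $1/2$ and to the semicircle with centre $m$ and radius $r$. The other two holes lift to the semicircles with centres $0,1/2$ and radii $w_1,w_2$.

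We use the description of the gaps in \cite{Mc}. A simple geodesic leaving $z$ either is the loop from $z$ to itself that separates the other two holes, or runs to one of these holes in the homotopy class of the seam, possibly spiralling. So its parameter lies in
\begin{equation}\label{eq:gaps}
\{m,-m\}\ \cup\ [-w_1,w_1]\ \cup\ [\tfrac12-w_2,\tfrac12+w_2],
\end{equation}
where $\pm m$ are the two ends of the loop.

If $\ell_1=\ell_2$, then $m=1/4$, and the two ends of this simple loop are opposite. Any two disjoint curves on $S_{0,5}$ bound a pair of pants together with a cusp. Hence on a good surface no two disjoint curves have the same length. By continuity of lengths, $C_X(S)$ is constant on each component of the set of good surfaces.

Now suppose that $0\leqslant\ell_2<\ell_1\leqslant1$. Then $w_2<w_1<r\leqslant1/4$. The points $\pm m$ are not opposite, and they are at distance at least $r$ from $0$ and $1/2$. So the only opposite pairs in \eqref{eq:gaps} are
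\begin{equation}\label{eq:opposite}
\{x,x+\tfrac12\}\quad\text{with }|x|\leqslant w_2.
\end{equation}

We also need the following observation.
\begin{itemize}
\item[($*$)] In a pair of pants with a cusp, consider a geodesic that leaves a boundary component orthogonally, at a small positive distance from the foot of the seam to the cusp. It crosses itself before it leaves the pair of pants.
\end{itemize}
Indeed, its lift is a very large semicircle, which follows the seam into the cusp and meets its own translate by $1$ there.

\textbf{Step 2: a good surface.} Glue three pairs of pants $P_1,P_0,P_2$ with holes
\[
(z_1,z_2,\xi),\qquad(\xi,z_0,\eta),\qquad(\eta,z_3,z_4),
\]
where the $z_j$ are cusps, $\xi$ has length $1$, and $\eta$ has length $\varepsilon\in(0,1)$. Let $s,t$ be the twists along $\xi,\eta$, normalized as follows. At $s=0$, the seams from $z_1$ and $z_2$ to $\xi$ continue as the seams from $\xi$ to $z_0$ and to $\eta$, respectively. At $t=0$, the seams from $z_3$ and $z_4$ to $\eta$ continue as the seams from $\eta$ to $\xi$ and to $z_0$, respectively.

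Let $\rho_j$ be the geodesic that leaves $z_j$ along the seam to $\xi$ for $j=0,1,2$, and along the seam to $\eta$ for $j=3,4$. By \eqref{eq:opposite}, the surface is good provided that $\rho_1,\dots,\rho_4$ cross themselves, and that so do all geodesics leaving $z_0$ with parameter within $\sinh(\varepsilon/2)$ of $\rho_0$. We choose $s$, $\varepsilon$ and $t$ in this order.

First consider $P_1\cup P_0$ with $\varepsilon=0$, so that $\eta$ is a cusp. Fix $s\ne0$ so small that ($*$) applies, at distance $|s|$, to each of the four seams ending on $\xi$. Then $\rho_0,\rho_1,\rho_2$ cross themselves in $P_1\cup P_0$. These crossings persist for small $\varepsilon>0$. They also persist for the geodesics in a neighbourhood of $\rho_0$ that does not depend on $\varepsilon$. Fix such an $\varepsilon$, so small that this neighbourhood contains all parameters within $\sinh(\varepsilon/2)$ of $\rho_0$. The requirements at $z_0,z_1,z_2$ now hold for every $t$.

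At $t=0$, the geodesic $\rho_3$ runs along the seam from $\eta$ to $\xi$. It enters $P_1$ orthogonally, at distance $|s|$ from the foot of the seam to $z_2$. By the choice of $s$ it crosses itself, and this persists for small $t$. Finally, for small $t\ne0$, the geodesic $\rho_4$ crosses itself in $P_0$ by ($*$). The resulting surface is good. \qed

\subsection{Proof of Corollary \ref{cor:currents}}
A non-zero current has positive intersection with some member of any finite filling set of curves \cite{Bo}. So the zero set of $L_m$ does not fill $S$, and there is a curve $o_m$ such that $L_m>0$ on all curves crossing $o_m$. In particular the zero sets are bounded. A domain cut by $o_1$ contains a curve $\alpha$ with $L_1(\alpha)>0$, and twisting along $\alpha$ shows that $L_1$ is unbounded on its curves.

By Theorem \ref{thm:embed}, the given homomorphism is induced by a homeomorphism $h$. Then $G_{L_1}\subset G_{L_2\circ h}$, so $L_1$ and $L_2\circ h$ are concordant at infinity. Both extend continuously and homogeneously to $\ML$, so both have type $(n,i)$, whether or not $h$ preserves orientation. Theorem \ref{thm:main} gives $L_2\circ h=cL_1$, and the homomorphism is an isomorphism. \qed

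\section{Conclusion}

For positive functions of symmetric type, the oriented graph determines the function up to $L\mapsto cL^p$ when $\kappa(S)\geqslant3$, and does not when $\kappa(S)=2$. For invariant types the threshold is $4$. For hyperbolic metrics, the five-punctured sphere is the only surface of complexity at least two on which the graph fails to determine the length function.

Two questions are not settled here. We do not know whether the oriented graph of extremal length determines the conformal structure on $S_{0,5}$ or $S_{1,2}$, since our arguments for these surfaces use the additivity of length and hyperbolic geometry. We have also proved Theorem \ref{thm:embed} only for closed surfaces. With punctures, Lemma \ref{lem:disjoint} has further cases, such as two non-separating curves that bound a once-punctured annulus.

\end{document}
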